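\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{SDP}[theorem]{SDP}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\gbm}{\textsf{GBM}}
\newcommand{\phiv}{\phi^{\mathsf V}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}

\title{Randomly Glued Graphs: Constant-Factor Approximations\\
for Planted Vertex and Edge Cuts of Every Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

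\begin{document}
\maketitle

\begin{abstract}
The best known worst-case approximation factor for balanced vertex and edge
separators is $O(\sqrt{\log n})$. Constant factors are known in semi-random
models. For vertex cuts these results need an expanding subgraph inside one side
of the cut. For edge cuts with arbitrary sides they need a superlinear number of
random edges.

We study a model with neither feature. Two arbitrary graphs are given, each with
$k$ marked vertices, and the marked vertices are identified along a uniformly
random bijection. For every $k$ and every fixed $\e>0$, we find in polynomial
time a vertex separator of size $O_\e(k)$ that leaves at most a $1/2+\e$
fraction of the graph on each side. The ratio has a sub-Gaussian tail: it
exceeds $O_\e(s)$ for at most an $e^{-s^2k}$ fraction of the bijections.

As a consequence, if two arbitrary graphs of equal size are joined by $k$ random
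edges, we find a near-bisection that cuts $O_\e(k)$ edges. For these instances
this removes the additive $n\,\mathrm{polylog}\,n$ term from the guarantees of
Makarychev, Makarychev and Vijayaraghavan.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices. For $S\subset V$, let $N(S)$ be the
set of vertices outside $S$ that have a neighbor in $S$. The vertex expansion of
$S$ is\footnote{This is the quantity called $\phi^{\mathsf{V,a}}$ in
\cite{LV18}. That paper mainly uses the variant that also counts
$N(V\setminus S)$; see Remark~\ref{rem:sym}.}
\[
 \phiv(S)=|V|\,\frac{|N(S)|}{|S|\,|V\setminus S|}\,.
\]
Minimizing it over sets of size about $n/2$ is the balanced vertex separator
problem. Feige, Hajiaghayi and Lee \cite{FHL08} gave a bi-criteria
$O(\sqrt{\log n})$-approximation for it, building on the algorithm of Arora, Rao
and Vazirani \cite{ARV09} for edge cuts. Constant factors are not expected to be
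possible in the worst case \cite{RST12,LRV13}.

Semi-random models ask how much randomness an instance needs before it becomes
easy. Louis and Venkat \cite{LV18} began this study for vertex cuts. They obtain
a constant factor when one side of the planted cut contains a large spectral
expander, or a large random bipartite graph of logarithmic degree. In both cases
the assumption forces many SDP vectors into one small ball. For edge cuts,
Makarychev, Makarychev and Vijayaraghavan \cite{MMV12,MMV14} need no assumption
on the two sides, but their bounds have an additive term
$n\,\mathrm{polylog}\,n$. Such a term hides every cut of a bounded-degree graph.
It would also make any bound on vertex separators vacuous.

We show that a constant factor is possible with arbitrary sides and with a
planted cut of any size. In the language of communities, each community has an
arbitrary internal structure and an arbitrary set of points of contact with the
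other one. The only random object is the pairing of these points.

\paragraph{Organization.}
Sections~\ref{sec:model} and~\ref{sec:results} contain the model and the
results. Section~\ref{sec:sdp} gives the relaxation, and
Section~\ref{sec:overview} outlines the argument. The main theorem is proved in
Section~\ref{sec:main} and applied to other models in
Section~\ref{sec:related-models}. One rounding lemma is proved in
Appendix~\ref{app:round}.

\subsection{The Glued Block Model}\label{sec:model}

\begin{definition}[The \gbm\ model]\label{def:gbm}
An instance of $\gbm(k)$ is built in three steps.
\begin{enumerate}
\item An adversary chooses two disjoint graphs $H,H'$, distinct vertices
$a_1,\dots,a_k$ of $H$, and distinct vertices $b_1,\dots,b_k$ of $H'$. These
$2k$ vertices are the \emph{ports}.
\item A permutation $\pi$ of $[k]$ is drawn uniformly at random. For each $i$,
the ports $a_i$ and $b_{\pi(i)}$ are identified to form a \emph{terminal} $t_i$.
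We call the resulting graph $G_\pi$ and put $T=\{t_1,\dots,t_k\}$.
\item The adversary sees $\pi$ and deletes at most $k$ vertices of $G_\pi$,
leaving a graph $G=(V,E)$. Let $S\subseteq V$ consist of the vertices that come
from $H$, terminals included, and let $S'=V\setminus S$. The adversary chooses
integer \emph{costs} $c(v)\ge1$ with $c=1$ on the terminals, and a probability
measure $\mu$ on $V$, the \emph{mass}, with $\mu(S)=\mu(S')=1/2$.
\end{enumerate}
The algorithm receives only $G$, $\mu$ and $c$, with $c$ written in unary.
\end{definition}

The terminals form a separator of cost at most $k$. The main case is that of
unit costs and uniform mass. We allow other costs and masses in order to treat
edge cuts at the same time. The graphs $H,H'$ need not be connected, and may
themselves be hard instances or integrality gap instances. They must be chosen
before $\pi$, since otherwise this is the worst-case problem.

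\subsection{Our Results}\label{sec:results}

An \emph{$\e$-bisector} is a partition $(A,X,A')$ of $V$ with no edge between
$A$ and $A'$ and with $\mu(A),\mu(A')\le 1/2+\e$. Its cost is $c(X)$. Our
algorithms are randomized, and their own coins cause a failure with probability
at most $2^{-n}$. The probabilities in the three theorems below refer to the
instance.

\begin{theorem}\label{thm:main}
For every $\e\in(0,1/4]$ there are a constant $C_\e$ and a polynomial time
algorithm with the following property. Fix $k\ge1$, $s\ge1$ and any choice in
step~1 of $\gbm(k)$. With probability at least $1-e^{-s^2k}$ over $\pi$, for
every choice in step~3, the algorithm outputs an $\e$-bisector of cost at most
$C_\e\,s\,k$.
\end{theorem}

Taking $s=1$ gives a constant factor relative to $k$, the size of the planted
separator. At the other end, for $k\ge3$ and $s=\sqrt{\ln k}$ we have
$e^{-s^2k}<1/k!$. No permutation is then exceptional, and we get back the
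worst-case factor $O(\sqrt{\log k})$ of \cite{FHL08}. In between, suppose that
the adversary also chooses the distribution of $\pi$, and that no permutation
has probability above $e^{Dk}/k!$. Then the factor is $O_\e(\sqrt{D+1})$ with
probability at least $1-e^{-k}$.

The next theorem is stated in the setting of \cite{LV18}. It needs no expansion,
no bound on degrees and no lower bound on the size of the boundary.

\begin{theorem}\label{thm:vertex}
Let $S,S'$ be disjoint sets of $n/2$ vertices, each carrying an arbitrary graph.
Let $T\subseteq S$ have size $k$, and let $F$ be an arbitrary bipartite graph
between $T$ and $S'$. Add $F$ after relabeling its $T$-side by a uniformly
random permutation. With probability at least $1-e^{-k}$, one can find in
polynomial time an $\e$-bisector for the uniform mass with $|X|\le C_\e k$, and
a set $A$ with $n/8\le|A|\le 3n/4$ and $\phiv(A)=O(k/n)$.
\end{theorem}

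For edge cuts we obtain the following.

\begin{theorem}\label{thm:edge}
Let $S,S'$ be disjoint sets of $n/2$ vertices, each carrying an arbitrary simple
graph. Add cross edges in one of two ways.
\begin{enumerate}
\item[(a)] Fix any $v_1,\dots,v_k\in S$ and $w_1,\dots,w_k\in S'$, with
repetitions allowed. Add the edges $v_iw_{\pi(i)}$ for a uniformly random
permutation $\pi$.
\item[(b)] Add each pair in $S\times S'$ independently with probability $q$, and
put $k=qn^2/4$.
\end{enumerate}
An adversary may then delete any of the cross edges. For every fixed $\e>0$,
with probability $1-O(e^{-\Omega(k)})$, one can find in polynomial time a cut
with $O_\e(k)$ edges and at most $(1/2+\e)n$ vertices on each side.
\end{theorem}

We have not tried to optimize the constants, and they are very large.

\subsection{Related Work}

\paragraph{Semi-random models for edge cuts.}
Feige and Kilian \cite{FK01} studied the stochastic block model with a monotone
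adversary. There, the two sides contain random graphs. The results closest to
ours allow arbitrary sides. In the setting of Theorem~\ref{thm:edge}(b),
\cite{MMV12} find an $\Omega(1)$-balanced cut with $O(k)$ edges, provided that
$k=\Omega(n\sqrt{\log n}\,(\log\log n)^2)$. In the PIE model of \cite{MMV14},
the $k$ random edges are a randomly relabeled copy of an arbitrary graph, and
the guarantee is $O(k+n\log^3n)$. Cohen-Addad, d'Orsi and Mousavifar
\cite{CdM24} made the algorithm of \cite{MMV12} run in almost linear time at a
somewhat higher density, and asked what density a constant factor requires.

Theorem~\ref{thm:edge} shows that no density is required if the two sides are
fixed before the random edges, as they are in \cite{MMV14}.
Theorem~\ref{thm:vertex} is a vertex analogue of the PIE theorem with no
additive term. Our results do not subsume these papers. In \cite{MMV12,CdM24}
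the sides may depend on the random edges, and for edge cuts we do not handle
all the distributions of \cite{MMV14}.

\paragraph{Vertex expansion.}
In the worst case, the known bounds are those of \cite{FHL08} and the
Cheeger-type guarantee of Louis, Raghavendra and Vempala \cite{LRV13}. Louis and
Venkat \cite{LV18,LV19} give exact and approximate algorithms for planted vertex
cuts whose parts contain expanders. Their algorithms tolerate a monotone
adversary who adds edges after seeing the random choices. In our model all
adversarial edges are placed before the gluing.

\paragraph{Techniques from earlier work.}
The plan of solving an SDP repeatedly and deleting its long elements, so that a
hidden solution shrinks, is from \cite{MMV12}. The idea that a failure of this
plan gives a short description of a random permutation is from \cite{MMV14}. Our
description uses branching on a farthest minimum cut, which underlies the
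important separators of Marx \cite{Mar06}. Bounds of a related kind on the
number of ways in which small separators can split a set of terminals appear in
\cite{FM06,ALLS25}. Lemma~\ref{lem:round} is a variant of the structure theorem
of \cite{ARV09}. Its proof uses local maxima of Gaussian projections, as does
the exposition of that theorem in \cite{BS16}.

\subsection{SDP Relaxation}\label{sec:sdp}

Fix $\gamma\in(0,1/4]$. The relaxation on a set $C\subseteq V$ has a unit vector
$u_v$ and a length $x_v\ge0$ for each $v\in C$. We write
$\rho(v,w)=\frac12\|u_v-u_w\|^2$.

\begin{SDP}\label{sdp}
Minimize $\sum_{v\in C}c(v)x_v$ subject to
\begin{align}
 &\rho(v,w)\le 1,\qquad \rho(v,w)\le\rho(v,z)+\rho(z,w)
   &&\forall\, v,w,z\in C,\label{eq:tri}\\
 &\rho(v,w)\le x_v+x_w &&\forall\,\{v,w\}\in E(G[C]),\label{eq:edge}\\
 &\textstyle\sum_{v,w\in C}\mu(v)\mu(w)\rho(v,w)\ge\gamma/4.\label{eq:spread}
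\end{align}
\end{SDP}

In the solution that corresponds to a separator $X$, the vector $x$ is the
indicator of $X$. The components of $G[C]-X$ and the individual vertices of $X$
receive mutually orthogonal vectors. As is customary, we treat SDP solutions and
Gaussian samples as exact.

\subsection{Proof Overview}\label{sec:overview}

The algorithm works in stages and keeps deleting vertices from the one large
component that remains. At the start of a stage, this component has a hidden
separator made of at most $\kappa$ terminals and a few other vertices. The stage
pays $O(\sqrt{k\kappa})$ and halves $\kappa$. Once $\kappa<k/\log n$,
worst-case rounding is affordable.

The difficulty is that the SDP solution depends on $\pi$. A union bound over all
solutions is far too expensive, because $n$ may be arbitrarily large compared
with $k$. The set of vertices deleted earlier also depends on $\pi$. Its size
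$K=O(k)$ is much larger than $\kappa$, and naming it takes $K\log n$ bits.

Our main tool, Lemma~\ref{lem:pointer}, removes the dependence on $n$. Consider
any fixed graph with $O(\kappa)$ ports, and any vertex lengths of total $O(K)$.
Then $O(K\log(2K/\kappa))$ bits suffice to name a nearby port for almost every
port that has one. Repeating this a constant number of times, and revealing some
values of $\pi$, we gather the ports into a small number of groups of small
diameter. A short sketch of one SDP vector per group then predicts further
values of $\pi$. We get about one prediction for each independent cycle that the
terminals close.

A random permutation cannot be predicted in this way, so there are two
possibilities. The predictions may be uninformative, because the terminals crowd
into a few balls of the SDP metric. In that case we cut these balls out, or they
carry almost all of the mass and we round at once. Otherwise the terminals close
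few cycles. The pieces that they join then form nearly a tree, and a centroid of
this tree gives a hidden separator of half the size.

\subsection{Notation}\label{sec:notation}

Given lengths $x_v\ge0$ on a graph, an edge $\{v,w\}$ has length $x_v+x_w$, and
$d_x$ is the shortest path distance. Constraints \eqref{eq:tri}
and~\eqref{eq:edge} give $\rho\le d_x$. We put
$\vol(U)=\sum_{v\in U}c(v)x_v$, $B(z,a)=\{v:\rho(z,v)\le a\}$ and
$\rho(v,\cZ)=\min_{z\in\cZ}\rho(v,z)$. A path may consist of a single vertex,
and ``disjoint'' always means vertex-disjoint.

For $R\subseteq T$, let $G_\pi^R$ be the graph obtained from $H$ and $H'$ by
making only the identifications for terminals outside $R$. Thus each terminal in
$R$ is \emph{split} into its two ports. Both ports inherit its length, and its
mass goes to the port in $H$. If $C\supseteq R$ is a connected vertex set of
$G_\pi$, then $C^R$ is the subgraph of $G_\pi^R$ induced by the preimage of $C$.
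For $J\subseteq C$, the graph $C^R-J$ is obtained by deleting the preimage of
$J$.

Let $\Gamma(C,R)$ be the multigraph whose nodes are the components of $C^R$,
with one edge for each terminal in $R$, joining the components of its two ports.
It is connected. If it has $\nu$ nodes, its \emph{cycle rank} is $|R|-\nu+1$.

We use the following constants, which depend only on $\gamma$:
\[
 \gamma'=\frac{\gamma}{256},\qquad r=\frac{\gamma}{4000},\qquad
 h=\Big\lceil\frac{10^5}{r}\Big\rceil,\qquad \delta=\frac{r}{100^{h+2}\,h}\,.
\]
The constants $c_1,c_2,\dots$ also depend only on $\gamma$. Finally,
$\ell=1+\lceil\log_2n\rceil$.

\section{Constant-Factor Approximation for \gbm}\label{sec:main}

\subsection{A sufficient condition}

We first isolate the property of $\pi$ that the algorithm needs. For
$K\ge k\ge\kappa>0$ put
\[
 M(K,\kappa)=\big\lceil\exp(c_1K^2/\kappa^2)\big\rceil ,
\]
where $c_1$ is fixed in Section~\ref{sec:satisfy}.

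\begin{definition}\label{def:good}
Let $K\ge k$ be an integer. The permutation $\pi$ is \emph{$K$-good} if the
following holds for every $\kappa\in\{k,k/2,k/4,\dots\}$ and all costs $c\ge1$.
Let $C$ be a connected vertex set of $G_\pi$ with $|N(C)|\le K$. Let
$R\subseteq T\cap C$ with $|R|\le\kappa$, and let $(u,x)$ satisfy \eqref{eq:tri}
and~\eqref{eq:edge} on $G_\pi[C]$. Suppose that
\begin{enumerate}
\item[(a)] $\vol(C)\le2\kappa$, and $x_v\le\delta$ for all $v\in C$;
\item[(b)] every $d_x$-ball of radius $6\delta$ in $G_\pi[C]$ has volume at
least $2h$;
\item[(c)] $|B(t,r)\cap R|\le\kappa/M(K,\kappa)$ for every $t\in R$.
\end{enumerate}
Then $\Gamma(C,R)$ has cycle rank at most $\kappa/6$.
\end{definition}

In this subsection $C_0$ is a connected vertex set of $G$, and $\mu$ is a
probability measure on $C_0$. A set is \emph{heavy} if its mass exceeds
$1-\gamma'$.

\begin{lemma}\label{lem:suff}
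There are integers $c_2,c_3$ and a polynomial time algorithm that, given
$G[C_0]$, $c$, $\mu$ and integers $K_0\ge k$, either fails or returns
$X\subseteq C_0$ such that $c(X)\le c_3K_0$ and $G[C_0]-X$ has no heavy
component. Suppose that $C_0$ has at most $K_0$ neighbors in $G_\pi$, that
$\mu(S\cap C_0),\mu(S'\cap C_0)\le1-\gamma$, and that $\pi$ is
$(K_0+c_2k)$-good. Then the algorithm succeeds with probability at least
$\gamma/64$.
\end{lemma}

The algorithm uses two rounding steps. The first is the usual threshold cut.

\begin{fact}\label{fact:sweep}
Suppose that $|f(v)-f(w)|\le x_v+x_w$ on every edge of a graph, and let
$X_\tau=\{v:|f(v)-\tau|\le x_v\}$. After deleting $X_\tau$, each component lies
in $\{f<\tau\}$ or in $\{f>\tau\}$. Every interval $I$ contains a $\tau$ with
$c(X_\tau)\le\frac{2}{|I|}\vol\big(\bigcup_{\tau'\in I}X_{\tau'}\big)$.
\end{fact}
\begin{proof}
If $f(v)<\tau-x_v$ and $f(w)>\tau+x_w$, then $v$ and $w$ are not adjacent. For
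uniform $\tau\in I$, the vertex $v$ lies in $X_\tau$ with probability at most
$2x_v/|I|$.
\end{proof}

We call the cheapest $X_\tau$ with $\tau\in I$ the \emph{sweep} of $f$ over $I$.
In the second rounding step, the loss depends only on the number of balls of
constant radius needed to cover the mass.

\begin{lemma}\label{lem:round}
Let $(u,x)$ be feasible for SDP~\ref{sdp} on $C\subseteq C_0$. Let
$\cZ\subseteq C$ be such that $\{v\in C:\rho(v,\cZ)\le11r\}$ is heavy. In
polynomial time and with probability at least $\gamma/64$, one can find a set of
cost $O_\gamma\big(\vol(C)\sqrt{\log(8|\cZ|)}\big)$ whose deletion leaves $G[C]$
with no heavy component.
\end{lemma}

The proof is in Appendix~\ref{app:round}.

\begin{algo}\label{alg}
Put $K=K_0+c_2k$ and $X=\emptyset$. At all times, $C$ denotes the heavy
component of $G[C_0]-X$. As soon as there is none, stop and return $X$. For
$\kappa=k,k/2,k/4,\dots$, as long as $\kappa\ge k/\ell$, run the following
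\emph{stage} with $M=M(K,\kappa)$ and $\sigma=r\kappa/(4M\ell)$.
\begin{enumerate}
\item Put $C^\circ=C$ and solve SDP~\ref{sdp} on $C^\circ$. Give up unless it
has a solution of value at most $2\kappa$. In this stage, the balls
$B(\cdot,\cdot)$ are taken in $C^\circ$. Add to $X$ every $v$ with $x_v>\delta$.
\item If $\mu(B(z,4r))\ge1/2$ for some $z$, add to $X$ the sweep of
$\rho(z,\cdot)$ over $(4r,5r)$ in $G[C^\circ]$.
\item Among the vertices $y$ with $\vol(B(y,4r))\ge\sigma$, choose a maximal set
$\cY$ with pairwise $\rho$-distances greater than $8r$. If $M^4\ge\ell$, put
$\cZ=\cY$. Otherwise branch over all $\cZ\subseteq\cY$ with $|\cZ|\le M$.

If $\cZ$ is empty, do nothing. If $\{v\in C^\circ:\rho(v,\cZ)\le11r\}$ is heavy,
add to $X$ the set from Lemma~\ref{lem:round} on $C^\circ$ and stop. Otherwise
add to $X$ the sweep of $\rho(\cdot,\cZ)$ over $(10r,11r)$ in $G[C^\circ]$.
\item Apply the following rules until neither applies.
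\begin{enumerate}
\item[(i)] If the $d_x$-ball of radius $6\delta$ around some $v$ in $G[C]$ has
volume less than $2h$, add to $X$ the sweep of $d_x(v,\cdot)$ over
$(4\delta,5\delta)$ in $G[C]$.
\item[(ii)] Let $\theta=\gamma/(8\sqrt{k\kappa})$. If some $v\in C$ has cost $1$
and every component of $G[C]-v$ has mass at most $\mu(C)-\theta$, add $v$
to~$X$.
\end{enumerate}
\end{enumerate}
After the last stage, solve SDP~\ref{sdp} on $C$ and add to $X$ the set from
Lemma~\ref{lem:round} with $\cZ=C$. Output the result of any branch that costs
at most $c_3K_0$ and leaves no heavy component. If there is no such branch,
fail.
\end{algo}

If step 2 applies, the run ends there. Indeed, the components above the
threshold have mass at most $1/2$. Those below it lie in $B(z,5r)$, and if this
ball were heavy, the left side of \eqref{eq:spread} would be at most
$10r+2\gamma'<\gamma/4$. So in steps 3 and 4 we have
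\begin{equation}\label{eq:smallballs}
 \mu(B(z,4r))<1/2\qquad\forall z\in C^\circ .
\end{equation}

\begin{claim}\label{cl:cost}
The algorithm runs in polynomial time. For a suitable $c_2$, every branch has
$c(X)\le c_2k$ until it calls Lemma~\ref{lem:round}. A call in step 3 costs
$O_\gamma(K)$.
\end{claim}
\begin{proof}
Step 1 costs at most $2\kappa/\delta$. Each sweep in steps 2 and 3 costs at most
$4\kappa/r$.

In rule (i) all lengths are at most $\delta$. The sweep therefore lies in the
ball of radius $6\delta$, and costs at most $4h/\delta$. By
\eqref{eq:smallballs} and $\rho\le d_x$, no heavy set lies within distance
$5\delta$ of $v$. Hence all vertices within distance $4\delta$ of $v$ leave $C$.
Also, some shortest path from $v$ goes beyond distance $4\delta$. It has an
initial segment of length in $(2\delta,4\delta]$, and this segment has volume
more than $\delta$. So rule (i) is applied at most $2\kappa/\delta$ times. Rule
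(ii) is applied at most $1/\theta$ times.

A stage thus costs $O_\gamma(\kappa+\sqrt{k\kappa})$, independently of $K$ and
$M$. These bounds sum to $O_\gamma(k)$, which defines $c_2$.

The balls $B(y,4r)$ with $y\in\cY$ are disjoint, so
$|\cY|\le2\kappa/\sigma=8M\ell/r$. In both cases of step~3 we get
$|\cZ|\le8M^5/r$. A call to Lemma~\ref{lem:round} there costs
$O_\gamma(\kappa\sqrt{\log M})=O_\gamma(K)$. Finally, a stage branches only if
$M<\ell^{1/4}$, and then in at most $(|\cY|+1)^M$ ways. There are $O(\log\ell)$
stages, so the number of branches is
$\exp(O_\gamma(\ell^{1/4}\log^2\ell))=n^{o(1)}$.
\end{proof}

Now assume the hypotheses of Lemma~\ref{lem:suff}. Put
$\beta_\kappa=1-\frac\gamma2-\frac\gamma2\sqrt{\kappa/k}$, so that
$3/4\le\beta_\kappa\le1-\gamma/2$. A \emph{hidden $\kappa$-separator} of $C$ is
a pair of sets $R\subseteq T\cap C$ and $J\subseteq C$ such that
\[
 |R|\le\kappa,\qquad c(J)\le(k-\kappa)/\ell,\qquad
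 \text{every component of $C^R-J$ has mass at most }\beta_\kappa .
\]
The pair $(T\cap C_0,\emptyset)$ is a hidden $k$-separator of $C_0$.

\begin{claim}\label{cl:feasible}
If a heavy set $C$ has a hidden $\kappa$-separator, then SDP~\ref{sdp} on $C$
has value at most $\kappa+k/\ell$.
\end{claim}
\begin{proof}
Take the solution that corresponds to $R\cup J$. Every component of
$G[C]-(R\cup J)$ has mass at most $1-\gamma/2$. So does every single vertex,
since it lies in $S$ or in $S'$. The left side of \eqref{eq:spread} is thus at
least $(1-\gamma')(\gamma/2-\gamma')\ge\gamma/4$.
\end{proof}

\begin{claim}\label{cl:halve}
Suppose that $C^\circ$ has a hidden $\kappa$-separator at the start of stage
$\kappa$. Then some branch either finishes during this stage without giving up,
or ends the stage with a set $C$ that has a hidden $\kappa/2$-separator.
\end{claim}
\begin{proof}
Let $(R^\circ,J^\circ)$ be the hidden separator. By Claim~\ref{cl:feasible} and
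$\kappa\ge k/\ell$, step 1 does not give up.

\emph{Removing crowded terminals.}
Call $t\in R^\circ$ \emph{crowded} if $|B(t,r)\cap R^\circ|>\kappa/M$. Let
$\cZ^*$ be a maximal set of crowded terminals with pairwise $\rho$-distances
greater than $2r$. Then $|\cZ^*|\le M$, and every crowded terminal is within
$2r$ of $\cZ^*$. Call $z\in\cZ^*$ \emph{cheap} if $\vol(B(z,4r))<\sigma$. Every
other $z\in\cZ^*$ is within $8r$ of $\cY$. We follow a branch in which all of
these are within $8r$ of $\cZ$.

Suppose that this branch does not finish, and let $C$ be the heavy component at
the end of the stage. The sweep in step 3 ensures that $\rho(v,\cZ)>10r$ for all
$v\in C$. So every crowded terminal in $C$ is within $2r$ of a cheap $z$. For
each cheap $z$, let $J_z$ be the sweep of $\rho(z,\cdot)$ over $(2r,3r)$ in
$G[C]$. Since $x_v\le\delta\le r$ on $C$, this sweep only involves vertices of
$B(z,4r)$, and so $c(J_z)\le2\sigma/r$.

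Let $J=(J^\circ\cap C)\cup\bigcup_zJ_z$, and let $R$ consist of the terminals of
$R^\circ\cap C$ that are not crowded. Then
\[
 c(J)\le\frac{k-\kappa}{\ell}+\frac{2M\sigma}{r}=\frac{k-\kappa/2}{\ell}\,.
\]
Every component of $C^R-J$ has mass at most $\beta_\kappa$. If it contains a
crowded terminal, then it lies in some $B(z,3r)$, and \eqref{eq:smallballs}
applies. If not, it is a connected subgraph of $(C^\circ)^{R^\circ}-J^\circ$.

\emph{Halving $R$.}
By Claim~\ref{cl:cost}, the set $C$ has at most $K_0+c_2k=K$ neighbors in
$G_\pi$. Conditions (a), (b) and (c) of Definition~\ref{def:good} hold by step
1, rule (i) and the choice of $R$. So $\Gamma=\Gamma(C,R)$ has a spanning tree
that omits at most $\kappa/6$ edges. Let $o$ be a centroid of this tree, that
is, a node whose removal leaves subtrees of mass at most $1/2$ each. Call such a
subtree \emph{detached} if it contains an end of a non-tree edge, and
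\emph{pendant} otherwise. Let $R'\subseteq R$ consist of the non-tree edges and
of the tree edges from $o$ to the detached subtrees. Then
$|R'|\le3\cdot\kappa/6=\kappa/2$.

Each pendant subtree has mass less than $\theta$. To see this, let $t$ be the
only edge of $\Gamma$ that leaves it. Since $R$ is nonempty, $\kappa\ge1$ and
$\theta\le\gamma/8$. Rule (ii) does not apply to $t$, so $G[C]-t$ has a
component of mass greater than $\mu(C)-\theta>1/2$. This component cannot lie
inside the subtree, so it is disjoint from it. The bound follows.

Now consider a component of $C^{R'}-J$. If it lies in a detached subtree, its
mass is at most $1/2$. Otherwise it lies in the union of $o$ and the pendant
subtrees. Each pendant subtree is attached to $o$ at a single vertex. The part
of the component in $o$ is therefore empty or connected in $C^R-J$. The
component has mass at most
\[
 \beta_\kappa+\kappa\theta=\beta_\kappa+\tfrac\gamma8\sqrt{\kappa/k}
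 \le\beta_{\kappa/2},
\]
where we used $1/8\le(1-2^{-1/2})/2$. So $(R',J)$ is a hidden
$\kappa/2$-separator.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:suff}]
Follow the branch given by Claim~\ref{cl:halve} in every stage. If it finishes
during a stage, it costs $O_\gamma(K_0)$ by Claim~\ref{cl:cost}. Otherwise it
reaches the last step with a hidden $\kappa$-separator for some
$\kappa<k/\ell$. By Claim~\ref{cl:feasible} and Lemma~\ref{lem:round}, that step
costs $O_\gamma(k\sqrt{\log(8n)}/\ell)=O_\gamma(k)$. This defines $c_3$. The
branch uses randomness only in its call to Lemma~\ref{lem:round}, and it makes
at most one such call.
\end{proof}

\subsection{Naming nearby ports with few bits}

The next lemma is purely combinatorial. Its point is that the size of $\cP$ does
not depend on the size of the graph.

\begin{lemma}\label{lem:pointer}
Fix a graph, a set $Q$ of its vertices, reals $\Delta,L>0$ and an integer
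$g\ge2$. There is a family $\cP$ of at most $g^{O(g|Q|+L/\Delta)}$ partial maps
from $Q$ to $Q$ with the following property. Let $x$ be any lengths with
$\sum_vx_v\le L$, and let $Q^*$ consist of the elements of $Q$ within
$d_x$-distance $\Delta$ of another element of $Q$. Then some $p\in\cP$
satisfies:
\begin{enumerate}
\item[(a)] $p(a)\ne a$ and $d_x(a,p(a))\le12\Delta$ whenever $p(a)$ is defined;
\item[(b)] $p$ is defined on all but at most $4L/(g\Delta)$ elements of $Q^*$.
\end{enumerate}
\end{lemma}

We use Menger's theorem and the following fact.

\begin{fact}[Perfect \cite{Per68}]\label{fact:gammoid}
Fix a vertex set $W$ in a directed graph. The sets of last vertices of families
of disjoint paths that start in $W$ are the independent sets of a matroid. By
symmetry, so are the sets of first vertices of families of disjoint paths that
end in $W$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:pointer}]
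We describe a deterministic procedure that does not know $x$ but asks questions
about it. It makes all its choices according to a fixed order. The family $\cP$
is the set of its possible outputs.

Call a vertex \emph{long} if $x_v>\Delta$. There are at most $L/\Delta$ long
vertices. For each $a\in Q^*$ fix a path $P_a$ of length at most $\Delta$ from
$a$ to another element of $Q^*$. This path contains no long vertex. The
procedure first asks for $Q^*$. It does not know the paths $P_a$.

\emph{The state.}
The procedure may delete long vertices from the graph. For each $a\in Q^*$ it
keeps a set $A_a$ of vertices of $P_a$, initially $\{a\}$. Let $W_a$ consist of
$A_a$ and its neighbors in the current graph.

It also keeps a family of disjoint \emph{spiders}, initially empty. A spider has
a center and at least two \emph{legs}. The legs are paths that end at the center
and are otherwise disjoint. A leg may consist of the center alone. Each leg has
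an \emph{owner} $a\in Q^*$ and starts in $W_a$, and the legs of one spider have
distinct owners. The center of a spider with three or more legs is never long.
A spider with two legs is a path, and we may move its center to any vertex of
that path.

\emph{A turn.}
Each $a\in Q^*$ takes one turn. The turn repeats the following iteration while
$a$ owns fewer than $g$ legs and $p(a)$ is undefined.

In each two-legged spider in which $a$ owns a leg, move the center so that the
other leg is a single vertex. Suppose that $a$ owns $j$ legs. Let $Z_0$ be the
set of all vertices of spiders, except the non-center vertices of the legs of
$a$. Put $Z=Z_0\cup(Q^*\setminus\{a\})$. The legs of $a$ are $j$ disjoint paths
from $W_a$ to $Z$, and they meet $Z_0$ only in their centers.

\medskip\noindent
\textbf{Case 1: there are $j+1$ disjoint paths from $W_a$ to $Z$.}
Direct each edge both ways and remove the arcs that leave vertices of $Z_0$. The
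legs of $a$ survive. So do the $j+1$ paths, once each is cut at its first vertex
in $Z_0$, if it has one. By Fact~\ref{fact:gammoid}, this digraph has $j+1$
disjoint paths from $W_a$ whose last vertices are the $j$ centers and one new
vertex $y\in Z$. They meet $Z_0$ only in their last vertices. Replace the legs
of $a$ by the $j$ paths to the centers. The remaining path becomes a new leg of
$a$, in one of three ways.
\begin{enumerate}
\item[(1a)] If $y\notin Z_0$, then $y\in Q^*\setminus\{a\}$. Form a new spider
with center $y$. Its second leg is the single vertex $y$, owned by $y$.
\item[(1b)] If $y$ is a center or lies on a two-legged spider, then $a$ owns no
leg of that spider. Make $y$ its center and add the new leg. Ask whether $y$ is
long. If it is, the spider has exactly three legs. In that case \emph{discard}
the spider and delete $y$ from the graph.
\item[(1c)] Otherwise $y$ is a non-center vertex of a leg owned by some $b\ne a$,
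in a spider with at least three legs. Remove this leg from its spider. Form a
new spider with center $y$ from the new leg of $a$ and the part of the leg of
$b$ up to $y$.
\end{enumerate}

\noindent
\textbf{Case 2: there are no such $j+1$ paths.}
Consider the matroid of first vertices of disjoint paths that end in $Z$. The
set $W_a$ has rank $j$, and so does its closure $U$. By Menger's theorem, some
set $Y$ of $j$ vertices meets every path from $U$ to $Z$. It consists of one
vertex from each leg of $a$. The path $P_a$ goes from $U$ to $Z$, so it meets
$Y$. Ask which vertex $z\in Y$ is the last one on $P_a$, and add $z$ to $A_a$.
\begin{enumerate}
\item[(2a)] If $z\in W_b$ for some $b\in Q^*\setminus\{a\}$, put $p(a)=b$.
\item[(2b)] Otherwise, suppose that $z\in Z$. Then $z\in Z_0$, so $z$ is the
center of a spider in which $a$ owns a leg. No other leg of this spider is a
single vertex, since (2a) does not apply. In particular, the spider has at least
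three legs. Remove a leg owned by some $b\ne a$. Without $z$, it is a path
between $W_b$ and the enlarged $W_a$. Make it a two-legged spider with owners
$a$ and $b$.
\item[(2c)] Otherwise $z\notin Z$, so $z$ has a successor $z'$ on $P_a$. The rest
of $P_a$ joins $z'$ to $Z$ and avoids $Y$, so $z'\notin U$. Now $z'\in W_a$, so
the rank of $W_a$ has increased. The next iteration is in Case~1.
\end{enumerate}

\emph{The output.}
After the last turn, ask for each leg whether it is \emph{short}, meaning that
the lengths $x_v$ of its vertices sum to at most $2\Delta$. Call a leg
\emph{useful} if it is short and its spider has another short leg. If $p(a)$ is
undefined and $a$ owns a useful leg, let $p(a)$ be the owner of such another
short leg.

\emph{Counting the outputs.}
An iteration of type (1a), (1c) or (2b), or of type (1b) without a discard,
gives $a$ one more leg. It lowers nobody's number of legs, and adds at most two
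legs in total. A discard leaves the number of legs of $a$ unchanged, and takes
one leg from each of two other owners. So there are at most $g|Q|$ iterations
that gain a leg, at most $L/\Delta$ discards, and at most $2g|Q|$ legs at the
end. There are at most $|Q|$ iterations of type (2a), and each one of type (2c)
is followed by Case~1. Counting $Q^*$ as $|Q|$ binary questions, the procedure
asks $O(g|Q|+L/\Delta)$ questions, each with at most $g$ possible answers. This
bounds $|\cP|$.

\emph{Proof of (a).}
Each vertex of $A_a$ is within $\Delta$ of $a$ and is not long. In (2a) this
gives $d_x(a,b)\le4\Delta$. If $a$ owns a short leg, its distance to the center
is at most $\Delta+\Delta+2\cdot2\Delta=6\Delta$. So two owners of short legs of
one spider are within $12\Delta$ of each other.

\emph{Proof of (b).}
Consider a spider whose vertex lengths sum to $\xi$. We claim that at most
$2\xi/\Delta$ of its legs are not useful. This is clear if all legs are short.
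Otherwise $\xi>2\Delta$, which settles the case of two legs. With three or more
legs the center is not long, so each leg that is not short has more than
$\Delta$ of the sum outside the center. There are at most $\xi/\Delta$ such
legs, and at most one short leg fails to be useful. This proves the claim.

The spiders are disjoint, so at most $2L/\Delta$ legs are not useful. At most
$2L/\Delta$ further legs were taken from their owners by discards. If $p(a)$
remains undefined, then $a$ ended its turn with at least $g$ legs and has no
useful leg at the end. There are at most $4L/(g\Delta)$ such elements $a$.
\end{proof}

\subsection{Satisfying the sufficient condition}\label{sec:satisfy}

\begin{lemma}\label{lem:good}
For a suitable $c_1$ and every integer $K\ge k$, the permutation $\pi$ is
$K$-good with probability at least $1-e^{-2K^2/k}$.
\end{lemma}

\begin{proof}
If $\kappa<1$, then $R$ is empty and there is nothing to prove. At most $k$
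values of $\kappa$ remain, and $k\le e^{K^2/k}$. So it suffices to fix
$\kappa\ge1$ and bound the probability of a violation by $e^{-3K^2/k}$.

Write $M=M(K,\kappa)$. Suppose that $c,C,R,u,x$ satisfy the conditions of
Definition~\ref{def:good}, but that $\Gamma(C,R)$ has $\nu$ nodes and cycle rank
\begin{equation}\label{eq:cycles}
 |R|-\nu+1>\kappa/6 .
\end{equation}
Then $R$ is nonempty, so (c) gives $\kappa\ge M$. We will take $c_1\ge h$, and
hence $\kappa\ge h$. We show that many values of $\pi$ can be predicted from a
short description.

Extend $x$ from $C^R$ to all of $G_\pi^R$ by giving length $1$ to the vertices
of $N(C)$, and length $0$ to the other vertices outside $C^R$. The total length
is at most $K+4\kappa\le5K$. A path of length less than $1$ that starts in $C^R$
stays in $C^R$. The graph $G_\pi^R$ depends only on the set
$I_0=\{i:t_i\notin R\}$ and on the restriction $\pi|_{I_0}$.

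\paragraph{Step 1: grouping the ports.}
Let $Q_0$ be the set of the $2|R|$ ports of $R$, and put
$\delta_i=100^{i+1}\delta$. Note that $h\delta_h=r/100$. We build sets
$Q_0\supseteq Q_1\supseteq\dots\supseteq Q_h$ and maps $\varphi_i$ from $Q_0$
onto $Q_i$ such that
\begin{equation}\label{eq:rep}
 d_x(q,\varphi_i(q))\le\delta_i/8\qquad\forall q\in Q_0 ,
\end{equation}
where distances are taken in $C^R$. The map $\varphi_0$ is the identity. Every
component of $C^R$ meets $Q_0$, and so by \eqref{eq:rep} it meets $Q_i$. Let
$e_i=|Q_i|-\nu\ge0$.

Call $a\in Q_i$ \emph{stranded} if its component of $C^R$ contains another
element of $Q_i$, but none within distance $\delta_i$. We claim that at most
$\kappa/h$ elements are stranded. Edges of $C^R$ have length at most $2\delta$.
So for a stranded $a$, some vertex $w$ satisfies
$\delta_i/4\le d_x(a,w)\le\delta_i/4+2\delta$. Every vertex of the ball of
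radius $6\delta$ around $w$ is at distance between $0.19\delta_i$ and
$0.33\delta_i$ from $a$. It is thus farther than $\delta_i/8$ from all of $Q_i$.
By \eqref{eq:rep}, the ball contains no port in $Q_0$. It therefore equals the
corresponding ball in $G_\pi[C]$, and has volume at least $2h$ by (b). The balls
for different stranded elements are disjoint. The claim now follows from (a).

Apply Lemma~\ref{lem:pointer} to the graph $G_\pi^R$ and the set $Q_i$, with
\[
 \Delta=\delta_i,\qquad L=5K,\qquad g=\lceil20hK/(\delta\kappa)\rceil .
\]
At least $e_i$ elements of $Q_i$ share their component with another element, and
$4L/(g\Delta)\le\kappa/h$. So we get a map $p$ defined on at least
$e_i-2\kappa/h$ elements. Consider the graph on $Q_i$ with edges $\{a,p(a)\}$.
By a fixed rule, partition its non-isolated vertices into stars with at least
two vertices each. Obtain $Q_{i+1}$ by deleting the leaves of these stars, and
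obtain $\varphi_{i+1}$ by sending each leaf on to the center of its star.

Property \eqref{eq:rep} persists, since $\delta_i/8+12\delta_i\le\delta_{i+1}/8$.
At least half of each star is deleted, so $e_{i+1}\le e_i/2+\kappa/h$. As
$e_0\le2\kappa$, we get
\[
 e_h\le2^{1-h}\kappa+2\kappa/h\le3\kappa/h .
\]
Put $\varphi=\varphi_h$. In each of the $h$ rounds, $p$ comes from a family of
size $\exp(O_\gamma(K\log g))$, and $\log g=O_\gamma(K/\kappa)$. So $\varphi$
belongs to a family $\Phi$ that depends only on $I_0$ and $\pi|_{I_0}$, with
\begin{equation}\label{eq:family}
 |\Phi|\le\exp(c_4K^2/\kappa).
\end{equation}
The constant $c_4$ does not depend on $c_1$.

\paragraph{Step 2: joining the groups into few trees.}
Let $\Gamma'$ be the multigraph on $Q_h$ with an edge
$\{\varphi(a_i),\varphi(b_{\pi(i)})\}$ for each $t_i\in R$. The connected graph
$\Gamma(C,R)$ arises from $\Gamma'$ by $e_h$ identifications of two nodes. So
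$\Gamma'$ has at most $e_h+1$ components.

Take a rooted spanning tree of each component. Classify the tree edges by their
depth modulo $h$, and delete the smallest class. This leaves a rooted spanning
forest $\cF$ of depth less than $h$, with at most
$e_h+1+\kappa/h\le5\kappa/h$ trees. Let $I_1$ be the set of indices of its
edges. We have $|I_1|\le|Q_h|-1=\nu+e_h-1$. So by \eqref{eq:cycles}, the number
of indices outside $I_0\cup I_1$ is at least $\kappa/6-3\kappa/h\ge\kappa/8$.

For $q\in Q_0$, let $o(q)$ be the root of the tree that contains $\varphi(q)$.
Give each port the SDP vector of its terminal. By \eqref{eq:rep}, the ends of an
edge of $\Gamma'$ are at $\rho$-distance at most $\delta_h/4$. Hence
$\rho(q,o(q))\le h\delta_h/4=r/400$. For $t_i,t_j\in R$ this gives
\begin{equation}\label{eq:nearfar}
 \rho\big(o(a_i),o(b_{\pi(i)})\big)\le\frac r{200},\qquad\text{and}\qquad
 \rho\big(o(a_i),o(b_{\pi(j)})\big)\ge\frac r2\ \text{ if }\rho(t_i,t_j)>r .
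\end{equation}

\paragraph{Step 3: sketching the roots.}
Draw $D=\lceil(50/r)\ln M\rceil$ independent random hyperplanes through the
origin. Label each tree of $\cF$ by the $D$ signs of the vector of its root. For
$t_i\in R$, let $\cL_i$ be the set of ports $b_j\in Q_0$ such that the labels of
$o(a_i)$ and $o(b_j)$ differ in at most $\sqrt r\,D/5$ places.

A random hyperplane separates two unit vectors at $\rho$-distance $\rho_0$ with
probability equal to their angle divided by a straight angle. This probability
lies between $0.45\sqrt{\rho_0}$ and $\sqrt{\rho_0/2}$. In the two cases of
\eqref{eq:nearfar}, it is at most $\sqrt r/20$ and at least $3\sqrt r/10$,
respectively. By Hoeffding's inequality, each such pair falls on the wrong side
of the threshold with probability at most $e^{-rD/50}\le1/M$.

Thus $b_{\pi(i)}\notin\cL_i$ with probability at most $1/M\le1/4$. By (c), the
expected size of $\cL_i$ is at most $2\kappa/M$. With probability at least $1/2$
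we therefore have
\begin{equation}\label{eq:predict}
 b_{\pi(i)}\in\cL_i\qquad\text{and}\qquad|\cL_i|\le8\kappa/M .
\end{equation}
It follows that, for some labeling of the trees, \eqref{eq:predict} holds on a
set $I_2$ of $m=\lceil\kappa/16\rceil$ indices outside $I_0\cup I_1$.

\paragraph{Step 4: the union bound.}
We have shown that a violation yields disjoint sets $I_0,I_1,I_2$, a map
$\varphi\in\Phi$ and a labeling of at most $5\kappa/h$ trees, such that
\eqref{eq:predict} holds for all $i\in I_2$. We bound the probability that such
data exist.

There are at most $4^k$ choices for the three sets. Fix one, and condition on
the restriction of $\pi$ to $I_0\cup I_1$. This determines $Q_0$ and $\Phi$.
Each $\varphi\in\Phi$ then determines the trees of $\cF$. These have at most
$2^{5\kappa D/h}\le M^{\kappa/100}$ labelings, since $h\ge10^5/r$. Each labeling
determines all the lists $\cL_i$.

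The rest of $\pi$ is still a uniformly random bijection between two sets of size
at least $m$. So for fixed lists, \eqref{eq:predict} holds for all $i\in I_2$
with probability at most
\[
 \frac{(8\kappa/M)^m}{m!}\le\Big(\frac{8e\kappa}{Mm}\Big)^m
 \le\Big(\frac{350}{M}\Big)^m\le M^{-\kappa/20},
\]
provided that $M\ge350^5$. Take $c_1=25(c_4+5)+h$, which ensures this. By
\eqref{eq:family} and $k\le K^2/\kappa$, the total probability is at most
\[
 4^k\exp(c_4K^2/\kappa)\,M^{-\kappa/25}\le e^{-3K^2/\kappa}\le e^{-3K^2/k}.
 \qedhere
\]
\end{proof}

It remains to pass from constant balance to a near-bisection. This is possible
because Lemma~\ref{lem:suff} allows both $C_0$ and the mass to depend on $\pi$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma=\e$. By Lemma~\ref{lem:good}, the probability that $\pi$ is not
$K$-good for some integer $K\ge sk$ is at most
\[
 \sum_{K\ge sk}e^{-2K^2/k}\le e^{-s^2k}\sum_{K\ge1}e^{-K}\le e^{-s^2k}.
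\]
Assume that $\pi$ is $K$-good for all these $K$. Suppose first that $k$ and
$\lceil sk\rceil$ are known.

Start with $X=\emptyset$ and $K_0=\lceil sk\rceil$. For each component $C_0$ of
$G-X$ with $\mu(C_0)\ge\e$, run the algorithm of Lemma~\ref{lem:suff}
$O_\e(n)$ times, with the mass $\mu/\mu(C_0)$. If some run succeeds, add its
output to $X$, multiply $K_0$ by $1+c_3$, and repeat. Stop when all runs fail.

We always have $c(X)+k\le K_0$. Since the adversary deleted at most $k$
vertices, each $C_0$ has at most $K_0$ neighbors in $G_\pi$. A success lowers
the sum of the squared masses of the components of $G-X$ by at least
$\gamma'\e^2$. So there are at most $1/(\gamma'\e^2)$ successes, and
$c(X)\le C_\e sk$ at the end.

Except with probability $2^{-n}$, the final runs failed because the condition on
the masses in Lemma~\ref{lem:suff} does not hold. Each component of mass at
least $\e$ then has more than a $1-\e$ fraction of its mass in $S$, or in $S'$.
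Assign it to $A$ or to $A'$ accordingly. Both sets now have mass at most
$1/2+\e$. The algorithm finds an assignment with this property by trying all of
the at most $2^{1/\e}$ possibilities. Adding each remaining component to the
lighter side preserves the bound. This gives an $\e$-bisector.

Finally, try all values of $k$ and $\lceil sk\rceil$ up to $c(V)$. Output the
cheapest $\e$-bisector found, counting $(\emptyset,V,\emptyset)$ as a candidate.
This candidate covers the case $sk\ge c(V)$.
\end{proof}

\section{Constant-Factor Approximations in Related Models}
\label{sec:related-models}

\subsection{An arbitrary bipartite graph across the cut}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Let $H$ be the graph on $S$, with ports $T$. Let $H'$ consist of the graph on
$S'$ together with $F$, where the $T$-side of $F$ is placed on $k$ new vertices.
These are the ports of $H'$. The input graph is then distributed as $G_\pi$.
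Apply Theorem~\ref{thm:main} with $s=1$, unit costs and uniform mass.

For the last assertion take $\e=1/4$. If $C_\e k\le n/8$, then
$n/8\le|A|\le3n/4$ and $N(A)\subseteq X$, so $\phiv(A)=O(k/n)$. Otherwise any
set of $n/2$ vertices has vertex expansion at most $2=O(k/n)$. Output the better
of these two sets among those of admissible size.
\end{proof}

\begin{remark}
The planted cut cannot be recovered in general, since the graph may have many
other small separators. Suppose, however, that $\e<1/6$, and that each of $G[S]$
and $G[S']$ keeps a component with at least $(1/2-\e)n$ vertices after the
deletion of any $C_\e k$ vertices. These two components do not fit on one side
of an $\e$-bisector. The output then classifies all but $2\e n$ vertices
correctly.
\end{remark}

\subsection{Random edge cuts}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
We may assume that $\e\le1/4$.

(a) Subdivide every edge of the input. Give each new vertex cost $1$ and mass
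$0$. Give each original vertex $v$ cost $\deg(v)+1$ and mass $1/n$. The result
is an instance of $\gbm(k)$. Here $H$ is the subdivided graph on $S$, with a
pendant port $a_i$ attached to $v_i$ for each $i$, and $H'$ is defined in the
same way. Deleting a cross edge amounts to deleting a terminal.

Let $(A,X,A')$ be the $\e$-bisector from Theorem~\ref{thm:main} with $s=1$.
Partition the original vertices according to $A$ and $A'$, and add those in $X$
one at a time to the smaller side. Each side has at most $(1/2+\e)n$ vertices.
Every edge of this cut has an endpoint or its subdivision vertex in $X$. So the
cut has at most $c(X)\le C_\e k$ edges.

(b) If $q>1/2$, every cut has at most $n^2/4\le2k$ edges. Otherwise give each
pair in $S\times S'$ an independent Poisson number of parallel edges, with mean
$-\ln(1-q)\in[q,1.4q]$. Deleting repeated edges produces the required
distribution, and such deletions are allowed in part (a). The total number $k'$
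of edges lies in $[k/2,3k]$ with probability $1-O(e^{-\Omega(k)})$. Given $k'$,
the edges $v_iw_i$ are independent uniform pairs. Their distribution does not
change if the $w_i$ are permuted at random. So part (a) applies with $k'$ in
place of~$k$.
\end{proof}

\begin{remark}\label{rem:sym}
A cut $(A,V\setminus A)$ with $O(k)$ edges has
$|N(A)|+|N(V\setminus A)|=O(k)$. So Theorem~\ref{thm:edge}(a) also gives a
constant factor for the two-sided vertex expansion of \cite{LV18}, with
arbitrary graphs on $S$ and $S'$, when the bipartite graph between the two
boundaries is a random pairing with prescribed bounded degrees.
\end{remark}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}

\begin{proof}
Let $U=\{v\in C:\rho(v,\cZ)\le11r\}$. Call a pair $(v,w)\in U\times U$
\emph{far} if $\rho(v,w)\ge\gamma/16$. Pairs outside $U\times U$ contribute at
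most $2\gamma'\le\gamma/8$ to \eqref{eq:spread}. The other pairs that are not
far contribute at most $\gamma/16$. Since $\rho\le1$, the far pairs have
$(\mu\times\mu)$-mass at least $\gamma/16$.

Put $\omega=\sqrt{2\ln(8|\cZ|)}$, $\Lambda=2\omega/r$ and
$\alpha=\sqrt{\gamma/32}$. Draw a standard Gaussian vector $\zeta$ and define
\[
 f(v)=\max_{z\in\cZ}\big(\langle\zeta,u_z\rangle-\Lambda\,\rho(v,z)\big).
\]
By the triangle inequality, $|f(v)-f(w)|\le\Lambda\rho(v,w)$ for all $v,w\in C$.

Let $\mathcal E$ be the set of all $\zeta$ with
$|\langle\zeta,u_z\rangle|\le\omega$ for every $z\in\cZ$. This set is convex,
and has probability at least $1-2|\cZ|e^{-\omega^2/2}=3/4$. If
$\zeta\in\mathcal E$ and $v\in U$, then every $z$ that attains the maximum in
$f(v)$ satisfies $\rho(v,z)\le11r+2\omega/\Lambda=12r$. Hence
$\|u_v-u_z\|\le\sqrt{24r}\le\alpha/2$.

Fix a far pair $(v,w)$, so that $\|u_v-u_w\|\ge2\alpha$. Let $e$ be the unit
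vector in the direction of $u_v-u_w$, and let $\zeta$ move along a line parallel
to $e$. Along this line $f(v)$ is piecewise linear, with slope
$\langle e,u_z\rangle$ for a maximizer $z$. The same holds for $f(w)$. The line
meets $\mathcal E$ in an interval, on which $f(v)-f(w)$ has slope at least
\[
 \langle e,u_v-u_w\rangle-\alpha/2-\alpha/2\ge\alpha .
\]
So the part of this interval where $|f(v)-f(w)|\le\alpha/4$ has length at most
$1/2$, and Gaussian measure at most $1/4$. Integrating over all such lines, we
find that $|f(v)-f(w)|>\alpha/4$ with probability at least $1/2$.

The pairs with $|f(v)-f(w)|>\alpha/4$ thus have expected mass at least
$\gamma/32$. With probability at least $\gamma/64$, their mass is at least
$\gamma/64$. Suppose that this happens, and let $f_0$ be a median of $f$ on $C$
with respect to $\mu$. Each such pair has a member with $|f-f_0|>\alpha/8$, so
these vertices have mass at least $\gamma/128$. Replacing $f$ by $-f$ if
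necessary, we may assume that $\mu\{f>f_0+\alpha/8\}\ge\gamma/256=\gamma'$.

Take the sweep of $f/\Lambda$ over the interval
$\big(f_0/\Lambda,\,(f_0+\alpha/8)/\Lambda\big)$. By Fact~\ref{fact:sweep}, it
costs at most
\[
 16\Lambda\,\vol(C)/\alpha=O_\gamma\big(\vol(C)\sqrt{\log(8|\cZ|)}\big).
\]
A component below the threshold has mass at most $1-\gamma'$, and a component
above it has mass at most $1/2$. So no component is heavy.
\end{proof}

\end{document}
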